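\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{defin}{Definition}
\newcommand{\db}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eop}{{\it q.e.d.}\medskip}

\begin{document}

\title{Existence of pseudo-bihermitian structures\\ on compact complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a compact complex surface admits a pseudo-bihermitian structure of signature $(2,2)$ if and only if its Euler characteristic is even and its integral first Chern class is the class of an effective divisor, possibly zero. It admits a strict one if and only if its integral first Chern class vanishes. In particular, strict structures exist on all K3 surfaces, all hyperelliptic surfaces and all Inoue surfaces without curves. The divisor along which the two complex structures coincide and the homotopy class of the metric can both be prescribed.
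\end{abstract}

\section{Introduction}

A bihermitian structure on a 4-manifold consists of a metric and two orthogonal complex structures $J_+\not\equiv\pm J_-$ with the same orientation. In the positive definite case these structures go back to the sigma models of \cite{GHR}. Their systematic study on compact surfaces began in \cite{AGG}, where it was shown that the points with $J_+=\pm J_-$ form a divisor which is anticanonical up to a flat line bundle. Many existence results \cite{Hi,Go,ABD,Gu} start from such a divisor and a K\"ahler or locally conformally K\"ahler metric, and obtain $J_-$ by deforming $J_+$. We refer to \cite{Po} for a survey.

The case of signature $(2,2)$ was studied by Davidov, Grantcharov, Mushkarov and Yotov \cite{DGMY1}. Their Theorem 9 restricts the underlying compact complex surface under either of two extra assumptions: that the structure is generalized pseudo-K\"ahler, or that it is strict, i.e.\ $J_+\neq\pm J_-$ at each point. They gave examples on tori, on primary Kodaira surfaces, and on certain Hopf, properly elliptic and Inoue surfaces; further ones come from the para-hyperhermitian structures of \cite{DGMY2}. To our knowledge no example was known on a K3 surface or on an Inoue surface of type $S^0$. One difficulty is that there is often nothing to deform. For instance, by a theorem of Petean \cite{Pe}, a K3 surface has no indefinite K\"ahler metric.

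In this paper we remove both assumptions and obtain conditions which are necessary and sufficient. Our main result, Theorem \ref{main}, says that {\it a compact complex surface $(M,J_+)$ admits a pseudo-bihermitian structure of signature $(2,2)$ if and only if $\chi(M)$ is even and $c_1(M)\in H^2(M,\Z)$ is the class of a divisor $D\geq 0$, and that it admits a strict one if and only if $c_1(M)=0$.} Every such $D$ occurs as the locus $J_+=J_-$, with the metric in any homotopy class of indefinite Hermitian metrics (Theorem \ref{exist}). The surfaces are listed in Corollary \ref{list}. Each of the families named in \cite[Theorem 9(ii)]{DGMY1} occurs, and the hyperelliptic surfaces have to be added to them.

The necessity of the condition on $c_1$ is proved in Section 2. For the converse, the main task is to find a $\db$-exact $(1,1)$-form, with values in a given topologically trivial line bundle, which at each point is a non-zero complex multiple of a real indefinite form. In Section 3 we solve this problem approximately by Gromov's convex integration \cite{Gr}. Near a constant solution the linearized problem has many local obstructions. In Section 4 we show that they disappear when sufficiently many plane waves with null wave vectors are added, and that the linearization then has a right inverse which is a differential operator. The use of such inverses is due to Gromov \cite[\S 2.3]{Gr}. The idea of gaining invertibility by linearizing at a well-chosen non-trivial solution is that of Coron's return method; see \cite{CL}, where the two are combined. A Nash--Moser iteration then gives an exact solution (Section 5), and a second application of it produces $J_-$ (Section 6). Section 7 contains the classification and some examples.

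\section{The divisor of a pseudo-bihermitian structure}

Throughout, $(M,J)$ is a connected compact complex surface with canonical bundle $K$, and all tensors are smooth. A real $(1,1)$-form $\omega$ is {\bf neutral} if $\omega^2<0$ for the complex orientation. These are the fundamental forms of the Hermitian metrics of signature $(2,2)$. Homotopies of neutral forms are taken among neutral forms.

\begin{defin}
A pseudo-bihermitian structure on $(M,J)$ is a triple $(g,J_+,J_-)$, where $g$ is a metric of signature $(2,2)$ and $J_+=J$, $J_-\not\equiv\pm J$ are $g$-orthogonal complex structures with the same orientation. It is strict if $J_-\neq\pm J$ at each point.
\end{defin}

We regard a $(1,1)$-form $\alpha=\sum\alpha_{jk}\,d\bar z_k\wedge dz_j$ as the map $T^{0,1}\to\Lambda^{1,0}$ with matrix $(\alpha_{jk})$. Real forms have skew-Hermitian matrices. We regard a section $\tau$ of $K^{-1}$ as a map $\Lambda^{1,0}\to T^{1,0}$. For $\mu:T^{0,1}\to T^{1,0}$, let $J_\mu$ be the almost complex structure whose $(1,0)$-forms are spanned by the components of $dz+\mu\,d\bar z$, when it exists.

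\begin{lm}\label{tw}
Let $g$ be a Hermitian metric with neutral fundamental form $\omega$. For $\mu=\tau\omega$ we have $\mu\bar\mu=|\tau|^2Id$, where $|\cdot|$ is a norm on $K^{-1}$. Up to sign, the $g$-orthogonal almost complex structures with the orientation of $J$ are exactly the $J_{\tau\omega}$ with $|\tau|<1$.
\end{lm}
{\it Proof:} In a frame in which $g=|dz_1|^2-|dz_2|^2$, the maps $\tau\omega$ are the complex multiples of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. This gives the first claim. The $(0,1)$-space of an orthogonal complex structure is an isotropic plane in $T^{\C}M$, and the orientation determines which of the two families of such planes contains it. The family of $T^{0,1}$ consists of $T^{1,0}$ and the graphs of the maps $-\tau\omega$. Such a graph is transversal to its conjugate iff $|\tau|\neq1$, and conjugation replaces $|\tau|$ by $1/|\tau|$. Since $M$ is connected, the lemma follows. \eop

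So, changing the sign of $J_-$ if necessary, we write every pseudo-bihermitian structure as $J_-=J_{\tau\omega}$ with $|\tau|<1$ and $\tau\not\equiv0$. The next statement is the analog of the result of \cite{AGG} quoted above.

\begin{prop}\label{nec}
The section $\tau$ is holomorphic for a unique holomorphic structure on the smooth line bundle $K^{-1}$. Its zero divisor $D\geq0$ satisfies $[D]=c_1(M)$ in $H^2(M,\Z)$, and the structure is strict iff $D=0$.
\end{prop}
{\it Proof:} The integrability of $J_\mu$ means that
$$
\Big(\partial_{\bar z_1}-\sum_l\mu_{l1}\partial_{z_l}\Big)\mu_{j2}=\Big(\partial_{\bar z_2}-\sum_l\mu_{l2}\partial_{z_l}\Big)\mu_{j1},\qquad j=1,2.
$$
On a coordinate ball write $\tau=f\,\partial_{z_1}\wedge\partial_{z_2}$. Then $\mu$ is $f$ times an invertible matrix, so these equations give $\db f=f\vartheta$ for a smooth $(0,1)$-form $\vartheta$. On each complex line, $f$ is therefore a holomorphic function times a nowhere vanishing one. Hence $f$ vanishes on the whole ball if it vanishes on a non-empty open subset, and so $\{\tau\neq0\}$ is dense in $M$. It follows that $\vartheta$ is unique, globally defined and $\db$-closed. The required holomorphic structure is $\db-\vartheta$. \eop

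We call $D$ the {\bf divisor} of the structure. Conversely, let $D\geq0$ be any divisor with $[D]=c_1(M)$. Then $L=K^{-1}\otimes{\cal O}(-D)$ is topologically trivial, and $D$ is the divisor of a section $\sigma\in H^0(K^{-1}\otimes L^{-1})$. An $L$-valued $(1,0)$-form $\beta$ gives a vector field $\sigma\beta$, which deforms $J$ in the direction $\sigma\db\beta$. In view of Lemma \ref{tw}, we shall first solve the {\bf infinitesimal problem}
\begin{equation}\label{inf}
\db\beta=\omega\otimes\lambda .
\end{equation}
Its unknowns are $\beta$, a neutral form $\omega$ and a nowhere vanishing smooth section $\lambda$ of $L$.

We put $d^c=i(\db-\partial)$ and $d_\theta=d+\theta\wedge$. To a nowhere vanishing section $\lambda$ of $L$ we associate the real 1-form $\theta$ with $\db\lambda=\theta^{0,1}\otimes\lambda$. Then $d\theta$ is of type $(1,1)$. For a real function $u$, the form associated to $\lambda_u=e^{iu}\lambda$ is $\theta_u=\theta+d^cu$. For a real 1-form $\gamma$ we have $2i\gamma^{1,0}=\gamma\circ J+i\gamma$, hence
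\begin{equation}\label{reim}
\db(2i\gamma^{1,0}\otimes\lambda)=\big[(d_\theta(\gamma\circ J))^{1,1}+i(d_\theta\gamma)^{1,1}\big]\otimes\lambda .
\end{equation}

\section{Approximate solutions via convex integration}

Fix a topologically trivial holomorphic line bundle $L$ and a number $0<\eta<1$. For $\alpha\in\Lambda^{1,1}\otimes L$ with $\alpha^2\neq0$ put
$$
\kappa(\alpha)=-\frac{\alpha\wedge\bar\alpha}{|\alpha^2|}=\frac{|\alpha_{12}|^2+|\alpha_{21}|^2-2\re(\alpha_{11}\overline{\alpha_{22}})}{2|\det\alpha|}.
$$
This number does not depend on the frames of $\Lambda^{1,0}$ and $L$, and it equals 1 for the right-hand side of (\ref{inf}). Let ${\cal U}=\{\alpha:\ \alpha^2\neq0,\ |\kappa(\alpha)-1|<\eta^2\}$. We call an open subset of an affine space {\bf ample} if it is connected and its convex hull is the whole space.

\begin{lm}\label{ample}
Let $\Pi$ be the affine space of matrices $\alpha$ with one column prescribed. If the prescribed diagonal entry is non-zero, then ${\cal U}\cap\Pi$ is ample.
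\end{lm}
{\it Proof:} The maps $\alpha\mapsto cG\alpha G^*$, with $c\in\C^*$ and $G\in GL(2,\C)$, preserve $\kappa$. Using them we reduce to $\Pi=\{\left(\begin{smallmatrix}p&0\\q&1\end{smallmatrix}\right):p,q\in\C\}$. Then ${\cal U}\cap\Pi$ is given by
$$
p\neq0,\qquad |q|^2=2(\kappa|p|+\re p),\qquad|\kappa-1|<\eta^2 .
$$
By increasing $|q|$ we can move any of its points to the part where $\kappa>1$. This part is parametrized by $(p,\kappa,\arg q)$, so it is connected. The convex hull of ${\cal U}\cap\Pi$ is open, contains the plane $q=0$, and projects onto the whole $q$-plane. Hence it is $\Pi$. \eop

We use the loop lemma of convex integration (\cite[\S 2.4]{Gr}; see \cite[\S 3.1]{MDN} for a version which contains the one stated here). {\it Let $U$ be an open ball and $\Omega\subset U\times\R^d$ an open set whose fibres $\Omega_x$ are ample and contain $0$. Let $b:U\to\R^d$ be smooth with compact support. Then there is a smooth family of loops $\gamma^t_x:\R/\Z\to\Omega_x$, $0\leq t\leq1$, which vanishes for $t=0$ and for $x$ outside a compact set, and such that $\gamma_x^1$ has mean value $b(x)$.}

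In the next proof we stay away from the slices not covered by Lemma \ref{ample}. This is a simple instance of the avoidance method of \cite{MP}.

\begin{prop}\label{approx}
Let $\omega_*$ be a neutral form on $M$. There are an $L$-valued $(1,0)$-form $\beta_0$, a nowhere vanishing section $\lambda$ of $L$, a neutral form $\omega$ homotopic to $\omega_*$, a real $(1,1)$-form $e$ and a positive $(1,1)$-form $h$ such that
$$
\db\beta_0=(\omega+ie)\otimes\lambda,\qquad \omega\wedge h=0,\qquad\omega^2=-h^2,\qquad|e|_h\leq2\eta .
$$
Here the norm is normalized by $|h|_h=1$.
\end{prop}
{\it Proof:} Let $\alpha_0=\omega_*\otimes\lambda_*$, where $\lambda_*$ trivializes $L$ smoothly. Cover $M$ by finitely many open balls $U_\nu$, relatively compact in holomorphic charts, such that both diagonal entries of $\alpha_0$ in the $\nu$-th chart are non-zero on $\overline U_\nu$. Let ${\cal U}'\subset{\cal U}$ be the open set of those $\alpha$ whose diagonal entries are non-zero in every chart $\nu$ for which $\overline U_\nu$ contains the base point. Then $\alpha_0$ is a section of ${\cal U}'$.

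Suppose that $\alpha\in{\cal U}'$ lies over $x\in U_\nu$ and that $y$ is the real part of one of the two coordinates of $U_\nu$. Then the set
\begin{equation}\label{slice}
\{b\in\Lambda_x^{1,0}\otimes L_x:\ \alpha+\db y\wedge b\in{\cal U}'\}
\end{equation}
is ample. Indeed, it is obtained from a set as in Lemma \ref{ample} by removing finitely many proper complex affine subspaces, which changes neither the connectedness nor the convex hull.

Using a partition of unity, write $\alpha_0=\sum_{k=1}^{k_0}\db y_k\wedge b_k$, where $b_k$ has compact support in some $U_\nu$ and $y_k$ is the real part of a coordinate there. We construct forms $\beta^{(l)}$, starting from $\beta^{(0)}=0$, such that
$$
\alpha_l=\db\beta^{(l)}+\sum_{k>l}\db y_k\wedge b_k
$$
is a section of ${\cal U}'$ homotopic to $\alpha_0$. Apply the loop lemma to the sets (\ref{slice}) with $\alpha=\alpha_{l-1}(x)$ and $y=y_l$, and to the mean value $-b_l$. Put
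$$
\beta^{(l)}(x)=\beta^{(l-1)}(x)+\frac1N\int_0^{Ny_l(x)}\big(\gamma^1_x(s)+b_l(x)\big)\,ds .
$$
The integral is periodic in its upper limit, so $\alpha_l=\alpha_{l-1}+\db y_l\wedge\gamma_x^1(Ny_l)+O(1/N)$. The values of the first two terms lie in a compact subset of ${\cal U}'$ independent of $N$. So for large $N$ the form $\alpha_l$ is a section of ${\cal U}'$, and the loops $\gamma^t$ show that it is homotopic to $\alpha_{l-1}$. We take $\beta_0=\beta^{(k_0)}$.

Fix a norm on $L$. For $\alpha\in{\cal U}$ there are two unit vectors $\lambda$ such that $\alpha^2/\lambda^2$ is real and negative. Writing $\alpha=(\omega+ie)\otimes\lambda$, we get $\omega\wedge e=0$, $\omega^2-e^2<0$ and $\kappa=(\omega^2+e^2)/(\omega^2-e^2)$. Hence $\omega$ is neutral and $|e^2/\omega^2|=|\kappa-1|/(\kappa+1)<\eta^2$. Choosing $\lambda$ continuously along the homotopy from $\alpha_0$ to $\db\beta_0$, starting with $\lambda_*$, we obtain the required $\lambda$, $\omega$ and $e$.

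Define a product on real $(1,1)$-forms by $\psi\wedge\psi'=-(\psi,\psi')\omega^2$. It has signature $(+,-,-)$ on $\omega^\perp$. The positive forms $h\in\omega^\perp$ with $|(h,e)|<\eta\,(h,h)^{1/2}$ make up an open convex cone at each point. This cone is not empty. If $e$ is spacelike or zero, take $h\perp e$. Otherwise take $h=\pm e+th_1$, with $h_1\in\omega^\perp$ positive and $t>0$ small. A partition of unity gives a smooth section $h$ of these cones, which we normalize by $(h,h)=1$. Then $|e|_h^2=2(h,e)^2-(e,e)<3\eta^2$. \eop

\section{A differential right inverse}

Let $\Theta=(\theta,\omega,\rho)$ consist of a real 1-form, a neutral form and a real $(1,1)$-form. We shall see that the linearization of (\ref{inf}) is governed by the operator
$$
P_\Theta(b,p,q)=(d_\theta b)^{1,1}+p\,\omega+q\,\rho ,
$$
where $b$ is a real 1-form and $p,q$ are real functions. In this section we invert it near a compact family of triples on $\C^2$.

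Let $h_0$ and $\omega_0$ be the fundamental forms of $|dz_1|^2+|dz_2|^2$ and $g_0=|dz_1|^2-|dz_2|^2$. Their common stabilizer in $GL(2,\C)$ is $U(1)^2$. Denote by $\langle\,,\rangle$ the product of covectors defined by $g_0$, extended complex-bilinearly. Let $\psi\cdot\psi'$ be the wedge product of 2-forms divided by the Euclidean volume form. For a real covector $\xi\neq0$ put $\rho_\xi=i\xi^{1,0}\wedge\xi^{0,1}$. Then $\rho_\xi\cdot\rho_\xi=0$, and $\rho_\xi\cdot\omega_0=0$ iff $\xi$ is null. The map $\zeta\mapsto(\xi\wedge\zeta)^{1,1}$ on real covectors has kernel $\R\xi$ and image $\rho_\xi^\perp$. So for null $\xi$ we can choose a real covector $\hat\xi$ with $(\xi\wedge\hat\xi)^{1,1}=\omega_0$. We call three null covectors a {\bf spanning triple} if $\rho_{\xi_i}\cdot\rho_{\xi_j}\neq0$ for $i\neq j$. The forms $\rho_{\xi_i}$ then have non-zero Gram determinant, so they are a basis of $\omega_0^\perp\subset\Lambda^{1,1}$.

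A list of $k$ null covectors is {\bf free} over a field $F\subset\C$ if their coordinates have transcendence degree $3k$ over $F$. Since the complex null cone is irreducible, a polynomial over $F$ which vanishes at a free list vanishes at all lists of $k$ null covectors. If $F$ has transcendence degree $d$ over $\Q$, a list which is free over $\Q$ becomes free over $F$ after at most $d$ members are deleted. Indeed, when the members are adjoined to $F$ one by one, at most $d$ of them raise the transcendence degree by less than 3.

Put $m=16^4$. Let $n$ be a large integer, to be fixed in Lemma \ref{gen}. Choose real null covectors $\xi_{cj}$, $1\leq c\leq m$, $1\leq j\leq n$, which are free over $\Q$. A {\bf model} is a pair
\begin{equation}\label{model}
a=\sum_{c,j}\chi_c\sin\big(\xi_{cj}(g_cx)+t_{cj}\big)\,g_c^*\hat\xi_{cj},\qquad
v=\sum_{c,j}\chi_c\cos\big(\xi_{cj}(g_cx)+t_{cj}\big),
\end{equation}
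with constants $g_c\in U(1)^2$, $t_{cj}\in\R/2\pi\Z$ and $\chi_c\in[0,1]$, where $\max\chi_c=1$. The models form a compact family which is invariant under translations. They satisfy
\begin{equation}\label{wave}
(da)^{1,1}=v\,\omega_0 .
\end{equation}
For a given model write
$$
dd^cv=\sum_{\xi\in\Xi}A_\xi e^{i\xi(x)}\rho_\xi,\qquad A_\xi\neq0,
$$
where $\Xi=-\Xi$ is a finite set of non-zero null covectors. For $\xi\in\Xi$, a complex covector $\zeta$ and $s\in\{0,1\}$ put
\begin{equation}\label{q}
q_\xi(\zeta,s)=\prod_{\xi'\in\Xi\setminus\{\xi\}}\langle\xi-\xi',\zeta+s\xi\rangle=\prod_{\xi'\in\Xi\setminus\{\xi\}}\langle\xi-\xi',\zeta-s\xi'\rangle .
\end{equation}

\begin{lm}\label{gen}
If $n$ is large enough, every model has the following properties.

$(a)$ If $\zeta\notin s\Xi\cup\{0\}$, there is a spanning triple in $\Xi$ with $q_{\xi_i}(\zeta,s)\neq0$ for $i=1,2,3$.

$(b)$ There is a spanning triple in $\Xi$ each member $\xi$ of which satisfies the following condition: if $\xi+\zeta=\xi'+\zeta'$ with $\zeta,\xi',\zeta'\in\Xi\cup\{0\}$ and $\zeta\neq\pm\xi$, then $\{\xi',\zeta'\}=\{\xi,\zeta\}$.
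\end{lm}
{\it Proof:} The entries of the $g_c$, viewed as real matrices, generate a field $F$ of transcendence degree at most $2m$. So the list of the $g_c^*\xi_{cj}$ with $\chi_c\neq0$ becomes free over $F$ after at most $2m$ members are deleted. Delete also the members which are equal, up to sign, to a deleted one. We obtain a list $\Gamma$, free over $\Q$, and a disjoint decomposition
$$
\Xi=\Gamma\cup(-\Gamma)\cup\Xi',\qquad|\Gamma|\geq n-4m,\qquad|\Xi'|\leq8m .
$$
By freeness, $\Gamma$ is linearly independent over $\Q$, any three of its members form a spanning triple, and no five lie in a complex affine hyperplane.

$(a)$ After moving at most four members of $\Gamma$ and their negatives to $\Xi'$, we may assume that $\Gamma$ is free over $\Q(\zeta)$. Let $\xi\in\Gamma$. Since $\zeta\neq0$, the factors of (\ref{q}) with $\xi'\in\pm\Gamma$ do not vanish identically on null covectors, so they are non-zero. For a fixed $\xi'\in\Xi'$, the equation $\langle\xi-\xi',\zeta-s\xi'\rangle=0$ confines $\xi$ to an affine hyperplane, because $\zeta\neq s\xi'$. Thus $q_\xi(\zeta,s)=0$ for at most $4(8m+8)$ members of $\Gamma$, and for large $n$ three members remain.

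$(b)$ There are at most $(8m+1)^4$ sums of four elements of $\Xi'\cup\{0\}$. Each of them can be written in at most one way as an integer combination of $\Gamma$. Whenever this combination involves at most four members of $\Gamma$, discard these members. For large $n$ three members remain. If $\xi$ is one of them and four elements of $\Xi\cup\{0\}$ have sum zero, then $\xi$ and $-\xi$ occur equally often among the four. It remains to apply this to $\xi,\zeta,-\xi',-\zeta'$. \eop

From now on $n$ and the covectors $\xi_{cj}$, $\hat\xi_{cj}$ are fixed. We identify jets at different points of $\C^2$ by translation.

\begin{prop}\label{inv}
There are an integer $r_0$ and an open set ${\cal V}$ of $r_0$-jets of triples, containing the jets of $(0,\omega_0,dd^cv)$ for all models, with the following property. There is a linear differential operator $Q_\Theta$ of order at most $r_0$, whose coefficients are smooth functions of $j^{r_0}\Theta\in{\cal V}$, such that $P_\Theta Q_\Theta=Id$ wherever $j^{r_0}\Theta\in{\cal V}$.
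\end{prop}
{\it Proof:} With respect to the wedge product, the formal adjoint of $P_\Theta$ acts on $(1,1)$-forms by
$$
P^*\psi=(d\psi-\theta\wedge\psi,\ \omega\cdot\psi,\ \rho\cdot\psi).
$$
Let ${\cal I}$ be the set of operators $B\circ P^*$, where $B$ is a differential operator whose coefficients are smooth functions of a finite jet of $\Theta$. It is enough to show that $Id\in{\cal I}$ near the model jets, since we can then take adjoints.

{\it Step 1. Derived equations.} Let $g$ be the metric of $\omega$, and let $\Box=\sum g^{jk}\partial_j\partial_k$ in real coordinates, acting componentwise. On $(1,1)$-forms, $*\psi=\pm\big(\psi-2\frac{\omega\cdot\psi}{\omega\cdot\omega}\,\omega\big)$. Hence, modulo ${\cal I}$, both $d\psi$ and $d{*\psi}$ are equal to $\pm\theta\wedge\psi$. Taking the $(1,1)$-part of the Hodge Laplacian, we find that ${\cal I}$ contains an operator $W=\Box+W_1$, where $W_1$ has order at most one and vanishes if $\theta=0$ and $\omega=\omega_0$. Put
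$$
T_0\psi=\rho\cdot\psi,\qquad T_{k+1}=\Box T_k-T_kW .
$$
Then $T_k\in{\cal I}$, and $T_k$ has order at most $k$. For $l\geq1$ consider the linear map of jets at a point
$$
E_l:\ j^l\psi\longmapsto\big(j^{l-1}(d\psi-\theta\wedge\psi),\ j^l(\omega\cdot\psi),\ (j^{l-k}T_k\psi)_{0\leq k\leq l}\big).
$$
Its matrix depends smoothly on a finite jet of $\Theta$, and $E_l\circ j^l\in{\cal I}$. On the open set where $E_l$ is injective we can multiply by $(E_l^TE_l)^{-1}E_l^T$ and get $Id\in{\cal I}$. So it suffices to find one $l$ such that $E_l$ is injective at the origin for all triples $(0,\omega_0,dd^cv)$.

Fix such a triple. Let $\partial_\xi$ be the derivative along the $g_0$-dual of $\xi$. For null $\xi$ we have $\partial_\xi e^{i\xi(x)}=0$ and $[\Box,e^{i\xi(x)}]=2ie^{i\xi(x)}\partial_\xi$. Therefore
\begin{equation}\label{Tk}
T_k\psi=(2i)^k\sum_{\xi\in\Xi}\partial_\xi^kF_\xi,\qquad F_\xi=A_\xi e^{i\xi(x)}\rho_\xi\cdot\psi .
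\end{equation}

{\it Step 2. A formal power series $\psi$ with $P^*\psi=0$ is zero.} We have $T_k\psi=0$ for all $k$. Combining the equations (\ref{Tk}) with the coefficients of the polynomial $\prod_{\xi'\neq\xi}(X-\partial_{\xi'})$ in $X$, we get $\prod_{\xi'\neq\xi}(\partial_\xi-\partial_{\xi'})F_\xi=0$. This means that
$$
q_\xi(-i\partial,1)(\rho_\xi\cdot\psi)=0,\qquad\xi\in\Xi .
$$
As $\omega_0\cdot\psi=0$, the series $\psi$ is annihilated by $(q_{\xi_1}q_{\xi_2}q_{\xi_3})(-i\partial,1)$ for every spanning triple in $\Xi$. By Lemma \ref{gen}$(a)$, the common zeros of these polynomials lie in $\Xi\cup\{0\}$. The Nullstellensatz and the Chinese remainder theorem now give
$$
\psi=\sum_{\zeta\in\Xi\cup\{0\}}p_\zeta(x)e^{i\zeta(x)}
$$
with polynomial $(1,1)$-forms $p_\zeta$. Suppose that $\psi\neq0$. Take a monomial of the highest degree which occurs in some $p_\zeta$, and replace each $p_\zeta$ by its coefficient at this monomial. The result is again a non-zero solution of $P^*\psi=0$, so we may assume that the $p_\zeta$ are constant.

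For $\zeta\in\Xi$, the equation $d\psi=0$ gives $\zeta\wedge p_\zeta=0$, so $p_\zeta=b_\zeta A_\zeta\rho_\zeta$ with $b_\zeta\in\C$. Let $\xi$ belong to the triple of Lemma \ref{gen}$(b)$. The coefficients of $e^{i\xi(x)}$ and $e^{i(\xi+\zeta)(x)}$ in $\rho\cdot\psi=0$ give
$$
\rho_\xi\cdot p_0=0,\qquad(b_\xi+b_\zeta)\,\rho_\xi\cdot\rho_\zeta=0\quad(\zeta\in\Xi,\ \zeta\neq\pm\xi).
$$
The first equations yield $p_0=0$. The second ones, with $\zeta$ in the triple, yield $b_{\xi_1}=b_{\xi_2}=b_{\xi_3}=0$. For any $\zeta\in\Xi$ there is an $i$ with $\rho_{\xi_i}\cdot\rho_\zeta\neq0$, and then $\zeta\neq\pm\xi_i$. So all $b_\zeta$ vanish, a contradiction.

{\it Step 3. Finite jets.} Let $Z_l=\ker E_l$. The kernel of the truncation $Z_l\to Z_{l-1}$ consists of the homogeneous polynomial forms of degree $l$ which satisfy
\begin{equation}\label{symb}
d\psi=0,\qquad\omega_0\cdot\psi=0,\qquad\sum_{\xi\in\Xi} A_\xi\partial_\xi^k(\rho_\xi\cdot\psi)=0\quad(k\geq0).
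\end{equation}
As in Step 2, these forms are annihilated by the operators $(q_{\xi_1}q_{\xi_2}q_{\xi_3})(-i\partial,0)$. By Lemma \ref{gen}$(a)$ with $s=0$ and the Nullstellensatz, they are annihilated by all derivatives of some fixed order. So the truncations are injective for large $l$, and hence bijective for large $l$. For such $l$, every element of $Z_l$ extends to a formal solution of $P^*\psi=0$, and $Z_l=0$ by Step 2.

Finally, $Z_l=0$ implies $Z_{l+1}=0$. Indeed, an element of $Z_{l+1}$ is then a homogeneous solution of (\ref{symb}), and its first derivatives lie in $Z_l$. Thus the sets of models for which $E_l$ is injective are open, increase with $l$, and cover the compact family of models. So one of them is the whole family. \eop

We call a triple $\Theta$ on $M$ {\bf regular} if every point has a holomorphic chart in which $j^{r_0}\Theta\in{\cal V}$. This is an open condition in the $C^{r_0}$ topology. If $Q_\nu$ are the right inverses in such charts and $\chi_\nu$ is a subordinate partition of unity, then $y\mapsto\sum Q_\nu(\chi_\nu y)$ is a right inverse of $P_\Theta$ on $M$. We denote it again by $Q_\Theta$.

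\section{Solution of the infinitesimal problem}

We need an implicit function theorem whose constants do not depend on the size of $M$. A {\bf unit atlas} is a family of holomorphic charts onto the ball $B(10)\subset\C^2$, one centred at each point of $M$, such that some Hermitian metric on $M$ lies between $\frac12h_0$ and $2h_0$ in all of them. The preimages of $B(1)$ are the {\bf unit balls}. For a tensor field $w$, let $\|w\|_k$ be the supremum of its $C^k$ norms on the unit balls, computed in these charts.

By the Cauchy estimates, the derivatives of the transition maps between unit balls have absolute bounds. So there is a partition of unity, subordinate to the unit balls, with absolute bounds for its multiplicity and its derivatives. Hence the usual interpolation, product and composition estimates \cite[\S II.2]{Ha} hold with constants independent of $M$ and of the atlas. Convolution in the charts gives smoothing operators $S_t$, $t\geq1$, with
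$$
\|S_tw\|_{k+j}\leq C_{k,j}t^j\|w\|_k,\qquad\|w-S_tw\|_k\leq C_{k,j}t^{-j}\|w\|_{k+j},
$$
and the constants $C_{k,j}$ are absolute as well.

The next lemma is a standard form of the Nash--Moser theorem with an approximate inverse, cf.\ \cite{Ze,Ha,SR}. We include the proof to show what the constants depend on.

\begin{lm}\label{NM}
For every $r\geq1$ there is an integer $s(r)$ with the following property. Let $\Phi$ be a non-linear differential operator between tensor bundles, and let $Q(w)$ and $R(w)$ be a linear and a bilinear differential operator, all of order at most $r$. Assume that, on each unit ball, $\Phi(w)$ and the coefficients of $Q(w)$ and $R(w)$ are smooth functions of $(x,j^rw(x))$ for $|j^rw|\leq\varrho\leq1$, whose derivatives of order at most $s(r)$ are bounded by $B$. Assume also that
$$
\Phi'(w)Q(w)y=y+R(w)(\Phi(w),y)\qquad\mbox{for }\|w\|_r\leq\varrho .
$$
There is $\delta=\delta(r,\varrho,B)>0$ such that, if $\|\Phi(0)\|_0\leq\delta$, then $\Phi(w)=0$ for some smooth $w$ with $\|w\|_r\leq\varrho$.
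\end{lm}
{\it Proof:} Let $t_0=1/\delta\geq2$, $t_{j+1}=t_j^{3/2}$, $w_0=0$ and
$$
y_j=\Phi(w_j),\qquad z_j=Q(w_j)y_j,\qquad w_{j+1}=w_j-S_{t_j}z_j .
$$
As long as $\|w_j\|_r\leq\varrho$, we have $\|y_j\|_k+\|z_j\|_k\leq C_k(1+\|w_j\|_{k+2r})$ for every $k$. Hence $1+\|w_{j+1}\|_{k+2r}\leq C_kt_j^{2r}(1+\|w_j\|_{k+2r})$. So at each step the quantity $t_j^{-6r}(1+\|w_j\|_{k+2r})$ is multiplied by at most $C_kt_j^{-r}$. It follows that
\begin{equation}\label{high}
\|y_j\|_k+\|z_j\|_k\leq C'_kt_j^{6r},
\end{equation}
with $C'_k$ independent of $t_0$.

Take $k=70r^2$ and $s(r)=k+r$. The constants $C$ below depend only on $r,\varrho,B$. We prove by induction that $\|w_j\|_r\leq\varrho$ and $\|y_j\|_0\leq t_j^{-1}$ if $t_0$ is large. Interpolation with (\ref{high}) gives $\|y_j\|_r\leq Ct_j^{-9/10}$. Therefore $\|z_j\|_0\leq Ct_j^{-9/10}$ and, by interpolation again, $\|z_j\|_r\leq Ct_j^{-4/5}$. Thus $\|w_{j+1}\|_r\leq C\sum_{i\leq j} t_i^{-4/5}\leq\varrho$ for large $t_0$. By Taylor's formula,
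$$
y_{j+1}=\Phi'(w_j)(z_j-S_{t_j}z_j)-R(w_j)(y_j,y_j)+O(\|z_j\|_r^2).
$$
So $\|y_{j+1}\|_0\leq C(t_j^{7r-k}+t_j^{-8/5})\leq t_{j+1}^{-1}$ for large $t_0$, which completes the induction. For any $l\geq 1$, interpolation with (\ref{high}) for $k=70rl$ gives $\|z_j\|_l\leq C_lt_j^{-4/5}$. Hence $w_j$ converges in $C^\infty$ to a solution. \eop

\begin{prop}\label{exact}
Let $L$ be a topologically trivial holomorphic line bundle and $\omega_*$ a neutral form on $M$. Then (\ref{inf}) has a solution $\db\beta_1=\omega_1\otimes\lambda_1$ with $\omega_1$ homotopic to $\omega_*$. Moreover, if $\theta_1$ is the form associated to $\lambda_1$, then $(\theta_1,\omega_1,\epsilon^{-1}d\theta_1)$ is regular for some $\epsilon>0$.
\end{prop}
{\it Proof:} Put $r=r_0+2$ and $k=s(r)+r$. Let $0<\epsilon<1$, and take the data of Proposition \ref{approx} for $\eta=\epsilon^2$. Let $\theta$ be the form associated to $\lambda$. In this proof the constants in $O(\cdot)$ are absolute. In particular, they depend neither on $\epsilon$ nor on these data. The number $\epsilon$ will be chosen at the end.

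{\it Step 1. Rescaling.} Composing the charts of a finite atlas with complex affine maps, choose for each $x\in M$ a chart $\varphi_x$ centred at $x$, of radius independent of $x$, in which $(h,\omega)=(h_0,\omega_0)$ at $x$. Multiply $\beta_0,\omega,e,h$ by $N^2$ and the charts by $N$, keeping the same notation. For large $N$ the charts restrict to a unit atlas.

Let $N\to\infty$. On any ball of fixed radius in the chart $\varphi_x$, the forms $h,\omega,\theta$ converge to $h_0,\omega_0,0$, and $e$ converges to a constant form of norm at most $2\epsilon^2$. The transition maps between charts whose centres are at bounded distance approach the set of maps $z\mapsto gz+z_0$ with $g\in U(1)^2$. These limits hold in $C^\infty$, uniformly in the centres.

{\it Step 2. Adding the waves.} Let $\ell\geq10$, and let $\{x_\nu\}$ be a maximal $\ell$-separated set in $(M,h)$. If $N$ is large, comparison of volumes shows that fewer than $m=16^4$ of these points lie within distance $7\ell$ of any one of them. So we can assign labels $c(\nu)\in\{1,\dots,m\}$ which are different for distinct points at distance at most $7\ell$. Fix a cut-off function $0\leq\chi\leq1$, equal to 1 on $B(2)$ and supported in $B(3)$. Put
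$$
(a_0,v_0)=\sum_\nu\varphi_{x_\nu}^*\Big[\chi(z/\ell)\sum_j\big(\sin\xi_{c(\nu)j}(z)\;\hat\xi_{c(\nu)j},\ \cos\xi_{c(\nu)j}(z)\big)\Big].
$$
On a given unit ball the non-zero summands have different labels. Their cut-off factors are within $O(1/\ell)$ of constants in $C^k$, and one of these constants is 1. Therefore, choosing first $\ell$ and then $N$ large, we can arrange that on every unit ball
\begin{equation}\label{close}
\omega-\omega_0,\quad e,\quad\theta,\quad(a_0,v_0)-(\mbox{a model})\qquad\mbox{are }O(\epsilon^2)\mbox{ in }C^k .
\end{equation}
The model depends on the ball.

{\it Step 3. The equation.} For a real 1-form $a$ and real functions $v,f$ put
$$
u=\epsilon v,\qquad\gamma=\epsilon a+d_{\theta_u}f,\qquad\beta=\beta_0+2i\gamma^{1,0}\otimes\lambda_u,
$$
and let $\rho=\epsilon^{-1}d\theta_u=\epsilon^{-1}d\theta+dd^cv$. Since $d_{\theta_u}^2f=\epsilon f\rho$, formula (\ref{reim}) gives $\db\beta=(\omega'+i\epsilon\Phi)\otimes\lambda_u$, where
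\begin{align*}
\omega'&=\cos u\;\omega+\sin u\;e+(d_{\theta_u}(\gamma\circ J))^{1,1},\\
\Phi&=(d_{\theta_u}a)^{1,1}+f\rho-\epsilon^{-1}\sin(\epsilon v)\,\omega+\cos(\epsilon v)\,\epsilon^{-1}e .
\end{align*}
We have to solve $\Phi=0$. Denote variations by a dot. From $\epsilon\Phi=\im(\db\beta/\lambda_u)$ we get $\epsilon\dot\Phi=\im(\db\dot\beta/\lambda_u)-\epsilon\dot v\,\omega'$. Moreover,
$$
\dot\beta=2i(\dot\gamma+\epsilon\dot v\,\gamma\circ J)^{1,0}\otimes\lambda_u,\qquad\dot\gamma=\epsilon\dot a+d_{\theta_u}\dot f+\epsilon f\,d^c\dot v .
$$
Using (\ref{reim}) again, we find
\begin{equation}\label{lin}
\dot\Phi=P_\Theta\big(\dot a+f\,d^c\dot v+\dot v\,\gamma\circ J,\ -\dot v,\ \dot f\big),\qquad\Theta=(\theta_u,\omega',\rho).
\end{equation}

We take $w=(a-a_0,v-v_0,f)$ as the unknown. If $\|w\|_r\leq\varrho\leq 1$, then by (\ref{close}) the $r_0$-jets of $\Theta$ on each unit ball are within $O(\epsilon+\varrho)$ of the compact set of model jets. Fix an absolute $\varrho$ so small that, for $\epsilon\leq\varrho$, these jets lie in a fixed compact subset of ${\cal V}$ and the segment from $\omega$ to $\omega'$ consists of neutral forms. Then $\Theta$ is regular, and (\ref{lin}) has the right inverse
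$$
Q(w)y=(b+f\,d^cp+p\,\gamma\circ J,\ -p,\ q),\qquad(b,p,q)=Q_\Theta y .
$$
The $C^k$ norms of $a_0$, $v_0$, $\omega$, $\epsilon^{-1}e$ and $\epsilon^{-1}\theta$ are $O(1)$, and so are the derivatives of the functions $\epsilon^{-1}\sin(\epsilon v)$ and $\cos(\epsilon v)$ of $v$. Thus Lemma \ref{NM} applies with $R=0$ and an absolute $B$, so the number $\delta$ is absolute. On the other hand, $\|\Phi(0)\|_0=O(\epsilon)$ by (\ref{wave}) and (\ref{close}). Hence $\Phi=0$ has a solution if $\epsilon$ was chosen smaller than an absolute constant. We take $(\beta_1,\omega_1,\lambda_1)=(\beta,\omega',\lambda_u)$. \eop

\section{Pseudo-bihermitian structures via deformations}

In the constructions of \cite{Hi,Go,ABD,Gu} the form $\theta$ is closed, and the infinitesimal deformation is integrated by a flow or by a power series. Our form $\theta_1$ is not closed, and we use the regularity of the solution instead.

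\begin{thm}\label{exist}
Let $\omega_*$ be a neutral form on a compact complex surface $(M,J)$, and let $D\geq0$ be a divisor with $[D]=c_1(M)$ in $H^2(M,\Z)$. Then there is a pseudo-bihermitian structure $(g,J,J_-)$ with divisor $D$ such that the fundamental form of $(g,J)$ is homotopic to $\omega_*$. One can take $J_-=\phi^*J$ for a diffeomorphism $\phi$ which is arbitrarily close to the identity in any given $C^k$ norm.
\end{thm}
{\it Proof:} Let $L$ and $\sigma$ be as in Section 2. Take the solution given by Proposition \ref{exact}, and write $\lambda,\theta$ for $\lambda_1,\theta_1$.

There is a smooth map $E$ from a neighbourhood of the zero section of $T^{1,0}M$ to $M$ which is holomorphic on the fibres and satisfies $E(x,0)=x$ and $\partial_vE(x,0)=Id$. To construct it, take finitely many holomorphic charts $z^{(\nu)}$ and a subordinate partition of unity $\chi_\nu$. Starting from $x$, perform successively the translations by $\chi_\nu(x)\,dz^{(\nu)}(v)$ in the charts $z^{(\nu)}$.

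For an $L$-valued $(1,0)$-form $\beta$ close to $\beta_1$ and a small real $t$, put $\phi(x)=E(x,t\sigma\beta(x))$. This map is $C^1$-close to the identity, so it is a diffeomorphism. We have $\phi^*J=J_\mu$, where $\mu=(\partial\phi)^{-1}\db\phi$ in local holomorphic coordinates. Trivialize $L$ holomorphically over the chart. Write $\sigma=fA$, with $f$ holomorphic and $A=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and write $E(z,v)=z+G(z,v)v$, where $G$ is a smooth complex matrix with $G(z,0)=Id$. Then
\begin{equation}\label{mu}
\mu=t\sigma\alpha,\qquad\alpha=A^{-1}(\partial\phi)^{-1}\,\db\big(G(z,t\sigma\beta)A\beta\big).
\end{equation}
The first equation determines $\alpha$ where $t\sigma\neq0$. So, by continuity, $\alpha$ is a global $L$-valued $(1,1)$-form. It depends smoothly on $t$ and $j^1\beta$, and it equals $\db\beta$ for $t=0$. For a real function $u$ define real forms $\omega$ and $\Psi=\Psi_t(\beta,u)$ by
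$$
\alpha=(\omega+i\Psi)\otimes\lambda_u ,
$$
and put $\tau=t\sigma\lambda_u$, which is a section of $K^{-1}$. We have $\Psi_0(\beta_1,0)=0$, and we want to solve $\Psi_t=0$ for small $t\neq0$.

To linearize this equation, take an $L$-valued $(1,0)$-form $\beta'$ and put $V=t\sigma\beta'$, $X=V+\overline V$. Consider the variation
\begin{equation}\label{bdot}
\dot\beta=A^{-1}(\partial_vE)^{-1}(\partial\phi)A\,(\beta'+\alpha\overline V).
\end{equation}
It gives $\dot\phi=\partial\phi\,(V+\mu\overline V)=d\phi(X)$. This property determines $\dot\beta$ where $t\sigma\neq0$, so $\dot\beta$ is globally defined. The corresponding variation of $\phi^*J$ is its Lie derivative along $X$. Taking the Lie derivative of $dz+\mu\,d\bar z$ and putting $Z=\partial V$, we get
$$
\dot\mu=\db V-\mu\,\overline{(\db V)}\,\mu+\mu\overline Z-Z\mu+X(\mu).
$$
Here $\db V=tfAY$ with $Y=\db\beta'$. Since $A^{-1}ZA=(\tr Z)Id-Z^T$, it follows that
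\begin{equation}\label{adot}
\dot\alpha=Y-|tf|^2\alpha A\overline YA\alpha+Z^T\alpha+\alpha\overline Z+X(\alpha)+\big(t\,df(A\beta')-\tr Z\big)\alpha .
\end{equation}

Write $\alpha=\ell(H+iS)$, where $\ell=i\lambda_u$ in the local trivialization and $iH$, $iS$ are the matrices of $\omega$, $\Psi$. Thus $H$ and $S$ are Hermitian. Put $Y_1=Y/\ell$. We compute $\dot\alpha/\ell$ modulo Hermitian matrices, complex multiples of $H$, and terms which have $S$ or a first derivative of $S$ as a factor. The last four terms of (\ref{adot}) drop out, because $Z^TH+H\overline Z$ and $X(H)$ are Hermitian. For the second term we use the identities of $2\times2$ matrices
$$
A\overline Y_1A=-\adj(Y_1^*),\qquad H\adj(Y_1^*)H=\tr\big(H\adj(Y_1^*)\big)H-(\det H)Y_1^* .
$$
Since $Y_1+Y_1^*$ is Hermitian, we obtain
$$
\dot\alpha/\ell\equiv(1+|tf\ell|^2\det H)\,Y_1=(1-|\tau|^2)\,Y_1,
$$
where $|\tau|$ is the norm of Lemma \ref{tw} for the form $\omega$. Allowing $u$ to vary as well, we conclude that
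\begin{equation}\label{Pdot}
\dot\Psi=(1-|\tau|^2)\im(\db\beta'/\lambda_u)+\big(c(\beta')-\dot u\big)\omega+R_1(\Psi,\beta').
\end{equation}
Here $c$ is a linear and $R_1$ a bilinear differential operator, both real and of order at most one, with coefficients depending smoothly on $t$ and $j^2(\beta,u)$. They are defined at first in charts. Averaging (\ref{Pdot}) with a partition of unity makes them global.

For $(t,\beta,u)$ close to $(0,\beta_1,0)$, the triple $\Theta=(\theta_u,\omega,\epsilon^{-1}d\theta_u)$ is regular. Given a real $(1,1)$-form $y$, put
$$
(b,p,q)=Q_\Theta\Big(\frac y{1-|\tau|^2}\Big),\quad\beta'=2i(b+\epsilon^{-1}d_{\theta_u}q)^{1,0}\otimes\lambda_u,\quad\dot u=c(\beta')-p,
$$
and define $\dot\beta$ by (\ref{bdot}). Then (\ref{reim}) and (\ref{Pdot}) give $\dot\Psi=y+R_1(\Psi,\beta')$. So Lemma \ref{NM} applies to $\Psi_t$, with $w=(\beta-\beta_1,u)$, any fixed unit atlas, any large $r$ and any small $\varrho$. The bound $B$ is uniform for small $t$, while $\Psi_t(\beta_1,0)\to0$ as $t\to0$. Hence $\Psi_t=0$ has a smooth solution with $\|w\|_r\leq\varrho$ for all small $t\neq0$.

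For this solution, $\omega$ is close to $\omega_1$, so it is neutral and homotopic to $\omega_*$. By (\ref{mu}) we have $\phi^*J=J_{\tau\omega}$ with $|\tau|<1$. By Lemma \ref{tw}, the complex structure $\phi^*J$ is orthogonal for the metric $g$ of $\omega$. The divisor of $\tau=t\sigma\lambda_u$ is $D$. Finally, $\phi\to Id$ in $C^r$ as $t\to0$. \eop

\section{The classification}

We can now prove the main result. The parity condition in it is the well-known obstruction to the existence of an indefinite Hermitian metric, cf.\ \cite{Ma}. For the facts about the Enriques--Kodaira classification and elliptic surfaces used below we refer to \cite{BHPV,FM}.

\begin{thm}\label{main}
Let $M$ be a connected compact complex surface.

\smallskip

$(i)$ $M$ admits a pseudo-bihermitian structure of signature $(2,2)$ if and only if $\chi(M)$ is even and $c_1(M)\in H^2(M,\Z)$ is the class of a divisor $D\geq0$.

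\smallskip

$(ii)$ $M$ admits a strict pseudo-bihermitian structure of signature $(2,2)$ if and only if $c_1(M)=0$ in $H^2(M,\Z)$.
\end{thm}
{\it Proof:} A neutral form exists iff $T^{1,0}M$ is a sum of two smooth line bundles. Complex bundles of rank two on $M$ are determined by their Chern classes. So a neutral form exists iff
\begin{equation}\label{split}
x\cdot(c_1-x)=\chi\qquad\mbox{for some }x\in H^2(M,\Z).
\end{equation}
The left-hand side is even by Wu's formula. Together with Proposition \ref{nec}, this proves that the conditions are necessary.

Conversely, let $\chi$ be even and $c_1=[D]$ with $D\geq0$. By Theorem \ref{exist}, it is enough to solve (\ref{split}).

Suppose that $b_1$ is even, so that $M$ is K\"ahler. If $D=0$, then $M$ is a torus, a K3 surface or a hyperelliptic surface. If $D\neq0$, then $K$ has negative degree, so $M$ is rational or birationally ruled. Since $\chi(\C\mathbb{P}^2)$ is odd, the intersection form is indefinite in all cases. So the unimodular lattice $H^2(M,\Z)/\mbox{torsion}$ has a primitive isotropic vector $y$. As $y\cdot c_1$ is even, there is $x_0$ with $y\cdot(c_1-2x_0)=2$. For $x=x_0+ky$ the left-hand side of (\ref{split}) is $x_0\cdot(c_1-x_0)+2k$, so it takes all even values.

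Suppose that $b_1$ is odd, so that $M$ is elliptic or of class VII. We claim that, modulo torsion, $c_1=-(e_1+\dots+e_\chi)$ with $e_i\cdot e_j=-\delta_{ij}$. If $M$ is elliptic, its minimal model has Euler characteristic zero and torsion first Chern class, and the $e_i$ are the exceptional classes. If $M$ is of class VII, then $\chi=b_2=-c_1^2$ and the intersection form is negative definite. It is diagonalizable by Donaldson's theorem \cite{Do}, and the claim follows because all coordinates of $c_1$ are odd. Now $x=e_1+\dots+e_{\chi/2}$ solves (\ref{split}). This proves $(i)$.

If $c_1=0$, then $\chi$ is divisible by 12 by Noether's formula. So $(ii)$ follows by taking $D=0$. \eop

Below, an Inoue surface means one of the surfaces $S^0$, $S^+$, $S^-$ of \cite{In}, which have $b_2=0$ and no curves.

\begin{cor}\label{list}
$(i)$ A compact complex surface admits a pseudo-bihermitian structure of signature $(2,2)$ iff its Euler characteristic is even and it is one of the following:

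$(a)$ a complex torus, a K3 surface, a hyperelliptic surface or an Inoue surface;

$(b)$ an elliptic surface with odd $b_1$, minimal or not;

$(c)$ a non-elliptic Hopf surface, possibly blown up at points lying over its curves;

$(d)$ a surface with $H^0(K^{-1}\otimes L)\neq0$ for some topologically trivial $L$, which is rational, or birationally ruled, or of class VII with a minimal model having $b_2>0$ and a global spherical shell.

\smallskip

$(ii)$ Strict structures exist on all surfaces in $(a)$, on all primary Kodaira surfaces and on all primary Hopf surfaces. They exist on a secondary Kodaira surface, a secondary Hopf surface or a minimal properly elliptic surface with odd $b_1$ iff its first Chern class, which is a torsion class, is zero. They exist on no other surface.
\end{cor}
{\it Proof:} We have to decide when $c_1=[D]$ with $D\geq0$. The canonical bundle of a hyperelliptic surface $(E\times F)/G$, where $G$ acts on $E$ by translations, is the pull-back of a flat line bundle on the curve $E/G$. The canonical bundle of an Inoue surface is flat, with holonomy factoring through $\Z$. So $c_1=0$ for all surfaces in $(a)$. In view of the previous proof, this settles the case of even $b_1$.

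Let $b_1$ be odd and let $\pi:M\to M_0$ be the map to the minimal model. Write $K=\pi^*K_0\otimes{\cal O}({\cal E})$, where ${\cal E}\geq0$ is supported on the whole exceptional set. If $M_0$ is of class VII with $b_2>0$ and $c_1(M)=[D]$, then $c_1(M_0)=[\pi_*D]$. By a theorem of Dloussky \cite{Dl}, a minimal class VII surface with $b_2>0$ and such a divisor contains a global spherical shell. This is the last case in $(d)$.

Otherwise $M_0$ is elliptic, a Hopf surface or an Inoue surface \cite{Te}. All curves on $M_0$ then have torsion classes. Moreover, $c_1(M_0)=[D_0]$ for a divisor $D_0$, not necessarily effective. For elliptic surfaces this follows from the canonical bundle formula. On a non-elliptic Hopf surface in Kodaira's normal form \cite{Ko}, a form $dz\wedge dw/(zw)$ or $dz\wedge dw/w^{k+1}$ is invariant.

If every point of $\pi({\cal E})$ lies on a curve, choose a divisor $C\geq0$ with $[C]=0$ whose support contains $\pi({\cal E})$ and the support of $D_0$. For large $j$ the divisor $\pi^*(D_0+jC)-{\cal E}$ is effective, and it represents $c_1(M)$. Suppose instead that some $p\in\pi({\cal E})$ lies on no curve and that $c_1(M)=[D]$ with $D\geq0$. Then the part of $D+{\cal E}$ lying over $p$ is non-zero and is orthogonal to all curves over $p$. This is impossible, as their intersection matrix is negative definite. Part $(i)$ follows.

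If $c_1=0$, then $M$ is minimal, and it is not of class VII with $b_2>0$ because $c_1^2=0$. Primary Kodaira surfaces have trivial $K$, and primary Hopf surfaces have $H^2(M,\Z)=0$. This gives $(ii)$. \eop

\noindent{\bf Example 1.} Hyperelliptic surfaces are absent from the lists in \cite[Theorem 9(ii)]{DGMY1} and \cite[Section 4]{DGMY2}. Their canonical bundle is holomorphically non-trivial, but, as we saw, it is topologically trivial. Here is an explicit structure on one of them. Let $E=\C/\Z[i]$, and let $M$ be the quotient of $E\times E$ by $(z,w)\mapsto(z+\frac12,-w)$. Put $\zeta=e^{-2\pi i\re z}dz$ and $g=\im(\zeta\,d\bar w)$, where the product is symmetric. Let $J_-$ have the $(1,0)$-forms $\zeta_1=\zeta+\frac12\bar\zeta$ and $\zeta_2=dw+\frac12d\bar w$. It is a product of complex structures on the two factors, so it is integrable. It is orthogonal since $\im(\zeta_1\bar\zeta_2)=\frac34g$. The involution changes the signs of $\zeta$ and $dw$, so $(g,J,J_-)$ descends to a strict pseudo-bihermitian structure on $M$.

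\medskip

\noindent{\bf Example 2.} The blow-up of $\C\mathbb{P}^2$ at $k$ distinct points of a smooth cubic admits a pseudo-bihermitian structure iff $k$ is odd. The blow-up of a primary Kodaira surface at two points admits one too. This surface has no non-zero holomorphic Poisson structure, so by \cite[Theorem 3]{DGMY1} none of its pseudo-bihermitian structures is generalized pseudo-K\"ahler. Enriques surfaces and the blow-ups of tori, K3 surfaces and Inoue surfaces admit no pseudo-bihermitian structure.

\medskip

\noindent{\bf Remark.} Para-hyperhermitian structures correspond to the strict structures with $|\tau|$ constant \cite[Lemma 1]{DGMY1}. Our method does not give this additional equation. So the conjecture of \cite{DGMY2} that the Inoue surfaces of type $S^0$ carry no para-hyperhermitian structure is not decided here. Theorem \ref{main} shows that a proof of it has to use the constancy of $|\tau|$.

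\begin{thebibliography}{99}

\bibitem{ABD} V. Apostolov, M. Bailey, G. Dloussky, {\it From locally conformally K\"ahler to bi-Hermitian structures on non-K\"ahler complex surfaces}, arXiv:1307.3660.

\bibitem{AGG} V. Apostolov, P. Gauduchon, G. Grantcharov, {\it Bihermitian structures on complex surfaces}, Proc. London Math. Soc. {\bf 79} (1999), 414--428; Corrigendum, {\bf 92} (2006), 200--202.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, {\it Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{CL} J.-M. Coron, P. Lissy, {\it Local null controllability of the three-dimensional Navier--Stokes system with a distributed control having two vanishing components}, Invent. Math. {\bf 198} (2014), 833--880.

\bibitem{DGMY1} J. Davidov, G. Grantcharov, O. Mushkarov, M. Yotov, {\it Generalized pseudo-K\"ahler structures}, arXiv:0909.2011.

\bibitem{DGMY2} J. Davidov, G. Grantcharov, O. Mushkarov, M. Yotov, {\it Compact complex surfaces with geometric structures related to split quaternions}, arXiv:1205.2580.

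\bibitem{Dl} G. Dloussky, {\it On surfaces of class VII$_0^+$ with numerically anticanonical divisor}, Amer. J. Math. {\bf 128} (2006), 639--670.

\bibitem{Do} S. Donaldson, {\it The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom. {\bf 26} (1987), 397--428.

\bibitem{FM} R. Friedman, J. Morgan, {\it Smooth four-manifolds and complex surfaces}, Springer, 1994.

\bibitem{GHR} S. Gates, C. Hull, M. Ro\v cek, {\it Twisted multiplets and new supersymmetric non-linear $\sigma$-models}, Nuclear Phys. B {\bf 248} (1984), 157--186.

\bibitem{Go} R. Goto, {\it Unobstructed K-deformations of generalized complex structures and bihermitian structures}, arXiv:0911.2958.

\bibitem{Gr} M. Gromov, {\it Partial differential relations}, Springer, 1986.

\bibitem{Gu} M. Gualtieri, {\it Generalized K\"ahler metrics from Hamiltonian deformations}, arXiv:1807.09704.

\bibitem{Ha} R. Hamilton, {\it The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. {\bf 7} (1982), 65--222.

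\bibitem{Hi} N. Hitchin, {\it Bihermitian metrics on del Pezzo surfaces}, J. Symplectic Geom. {\bf 5} (2007), 1--8.

\bibitem{In} M. Inoue, {\it On surfaces of class VII$_0$}, Invent. Math. {\bf 24} (1974), 269--310.

\bibitem{Ko} K. Kodaira, {\it On the structure of compact complex analytic surfaces, II}, Amer. J. Math. {\bf 88} (1966), 682--721.

\bibitem{MP} J. Mart\'{\i}nez-Aguinaga, \'A. del Pino, {\it Convex integration with avoidance and hyperbolic $(4,6)$ distributions}, arXiv:2112.14632.

\bibitem{MDN} P. Massot, F. van Doorn, O. Nash, {\it Formalising the $h$-principle and sphere eversion}, arXiv:2210.07746.

\bibitem{Ma} Y. Matsushita, {\it Fields of 2-planes and two kinds of almost complex structures on compact 4-dimensional manifolds}, Math. Z. {\bf 207} (1991), 281--291.

\bibitem{Pe} J. Petean, {\it Indefinite K\"ahler--Einstein metrics on compact complex surfaces}, Comm. Math. Phys. {\bf 189} (1997), 227--235.

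\bibitem{Po} M. Pontecorvo, {\it Bi-Hermitian and locally conformally K\"ahler surfaces}, arXiv:2501.06068.

\bibitem{SR} X. Saint Raymond, {\it A simple Nash--Moser implicit function theorem}, Enseign. Math. {\bf 35} (1989), 217--226.

\bibitem{Te} A. Teleman, {\it Projectively flat surfaces and Bogomolov's theorem on class VII$_0$ surfaces}, Internat. J. Math. {\bf 5} (1994), 253--264.

\bibitem{Ze} E. Zehnder, {\it Generalized implicit function theorems with applications to some small divisor problems, I}, Comm. Pure Appl. Math. {\bf 28} (1975), 91--140.

\end{thebibliography}

\end{document}
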